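\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Borel's extension theorem in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

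\begin{abstract}
Borel's extension and algebraicity theorems for the moduli space of $g$-dimensional abelian varieties were carried over to $p$-adic fields by Oswal-Shankar-Zhu, but they fail in characteristic $p$. We prove that, over a complete discretely valued field of characteristic $p$, both theorems hold for every map whose image is not contained in the locus of $p$-rank at most $g-2$. This exceptional locus is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Borel showed that a holomorphic map from a punctured disc to a Shimura variety of torsion-free level has no essential singularity, and that a holomorphic map from an algebraic variety to such a Shimura variety is algebraic (\cite{bor72}). Oswal, Shankar and Zhu established the $p$-adic counterparts for Shimura varieties of abelian type (\cite{osz23}). For the moduli space $\cA$ of polarized abelian varieties with a full level structure of level at least $3$, over a discretely valued $p$-adic field, their results include the following:
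\begin{enumerate}
\item A rigid analytic map from the punctured disc to $\cA^{\an}$ extends to a map from the disc to the Baily-Borel compactification.
\item A rigid analytic map from an algebraic variety to $\cA^{\an}$ is algebraic.
\end{enumerate}
Exceptional Shimura varieties and period images are treated in \cite{bosy25}. In residue characteristic $0$, Javanpeykar-Vezzani showed that every analytic map $\bG_m^{\an}\to\cA^{\an}$ is constant (\cite{jv21}). Earlier non-archimedean Picard theorems are due to Cherry and Cherry-Ru (\cite{che02}, \cite{cr04}).

This paper settles the corresponding problem in equal characteristic $p$. Here (1) and (2) are false as they stand, because Moret-Bailly found non-isotrivial families of abelian surfaces over $\bP^1$ (\cite{mb81}), and so one has to determine the locus where they fail. The closest previous result known to us concerns algebraic families over projective bases. Baudin, Patakfalvi and Zhang proved that a family of $g$-dimensional abelian varieties over a smooth projective variety $Y$ is isotrivial if one fiber has $p$-rank at least $g-1$ and either $\pi_1(Y)$ is virtually solvable or $\mu_{\max}(\Omega^1_Y)\leq 0$ (\cite[Theorem A]{bpz26}). They also showed that the locus of $p$-rank at most $g-2$ is covered by rational curves. We show that this locus is the only obstruction to (1) and (2).

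Let $K$ be a complete discretely valued field of characteristic $p$, and let $N\geq3$ be prime to $p$. We write $\cA_{g,d,N}$ for the moduli scheme over $K$ of $g$-dimensional abelian varieties with a polarization of degree $d^2$ and a full level $N$ structure. The integer $d$ may be divisible by $p$. Let $\Delta$ be the closed unit disc over $K$, and let $\Delta^\times=\Delta\setminus\{0\}$.

\begin{thm}[see Theorem \ref{extension}]\label{intro ext}
Let $f\colon\Delta^\times\to\cA_{g,d,N}^{\an}$ be a rigid analytic map whose image contains a point of $p$-rank at least $g-1$. Then $f$ extends to an analytic map from $\Delta$ to any projective compactification of $\cA_{g,d,N}$.
\end{thm}

The proof in \cite{osz23} rests on $p$-adic Hodge theory and the period map of a Rapoport-Zink space, which are not available over $K$. We argue instead with isogenies. Over the field of meromorphic functions on $\Delta^\times$, we construct a $p$-divisible subgroup which specializes to the formal group at every Gauss point (Proposition \ref{formal part}). An essential singularity gives the Hodge bundle positive degree in the sense of Nevanlinna theory, and this forces the subgroup to contain a non-zero finite unipotent subgroup scheme (Proposition \ref{unipotent subgroup}). On the other hand, apart from a possible direct factor of degree $0$, all such subgroup schemes can be removed by one isogeny. Thus an isogenous family extends (Theorem \ref{up to isogeny}), and the assumption on the $p$-rank lets us return to the given family.

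We then deduce the algebraicity theorem, for a source of any dimension.

\begin{thm}[see Theorem \ref{algebraicity} and Corollary \ref{brody}]\label{intro alg}
Let $S$ be an integral scheme of finite type over $K$, and let $f\colon S^{\an}\to\cA_{g,d,N}^{\an}$ be a rigid analytic map whose image contains a point of $p$-rank at least $g-1$. Then $f$ is algebraic. If $S=\bG_m$, then $f$ is constant.
\end{thm}

Both theorems are proved for any quasi-projective scheme which is quasi-finite over $\cA_{g,d,N}$. Hence they apply to moduli spaces of curves with level structure and to the reductions of Shimura varieties of Hodge type. For $g\geq2$, they seem to be new even for maps into the ordinary locus.

The assumption on the $p$-rank cannot be weakened: every point of $\cA_{g,1,N}$ of smaller $p$-rank lies on a counterexample (Remark \ref{sharp}). As in \cite{osz23}, the valuation has to be discrete, and we make no claim over other valued fields.

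Section \ref{sec 2} sets up degrees and maximal destabilizing subspaces over the punctured disc. Section \ref{sec 3} constructs the $p$-divisible subgroup mentioned above. Section \ref{sec 4} relates essential singularities, the degree of the Hodge bundle, and unipotent subgroup schemes. The main theorems are proved in Section \ref{sec 5}, with the help of a lemma on power series given in Appendix \ref{appendix}.

\subsection*{Notation and convention}
\begin{enumerate}
\item We fix an isomorphism $K=k((t))$ and normalize the valuation by $v(t)=1$. \emph{Until the end of Subsection \ref{subsec isogeny}, the field $k$ is algebraically closed.} We fix a prime $\ell$ dividing $N$.
\item Group schemes are commutative, and $(-)^\vee$ denotes the dual. We write $\omega_G$ for the dual of $\Lie(G)$, and $(-)^{(p)}$ for the pullback by the absolute Frobenius.
\item A finite group scheme or a $p$-divisible group over a field of characteristic $p$ is \emph{unipotent} if its dual is connected, and \emph{local-local} if it is connected and unipotent. Finite unipotent group schemes are stable under subgroups, quotients and extensions.
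\item The letter $s$ denotes an integer $\geq0$, and $O(s)$ denotes a function whose absolute value is at most a constant multiple of $s+1$.
\end{enumerate}

\section{Preliminaries on meromorphic functions and adelic bundles}\label{sec 2}

\subsection{The punctured disc}

For $n\geq1$, let $R_n$ be the ring of analytic functions on the annulus $|t|^n\leq|z|\leq1$. It is a principal ideal domain, and $R_n=R_n^+[1/t]$ for the two-dimensional noetherian normal domain $R_n^+=\cO_K\langle z,z'\rangle/(zz'-t^n)$. We put
\[
L_n=\Frac(R_n),\qquad M=\bigcap_{n\geq1}L_n,\qquad M_\Delta=\Frac(K\langle z\rangle)\subset M.
\]
Thus $M$ is the field of meromorphic functions on $\Delta^\times$.

A \emph{place} $w$ is one of the following discrete valuations $v_w$ of $M$:
\begin{itemize}
\item the order of vanishing at a closed point $x\in\Delta^\times$;
\item the Gauss valuation $\eta_s$, given by $v_{\eta_s}(\sum a_jz^j)=\min_j(v(a_j)+sj)$.
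\end{itemize}
Let $M_w$ be the completion and $\cO_w$ its valuation ring.

We use the two $k$-linear derivations $\partial_1=z\,\partial/\partial z$ and $\partial_2=t\,\partial/\partial t$. They preserve each $R_n$ and do not decrease the Gauss valuations. Hence they act on $M$ and on every $\cO_w$. Since $R_n=\bigoplus_{0\leq i,j<p}t^iz^jR_n^p$, the pair $(t,z)$ is a $p$-basis of every $L_n$, and so of $M$. The common kernel of $\partial_1$ and $\partial_2$ on $M$ is $M^p$.

For a closed point $x$, put $s(x)=v(z(x))$. Let $a=(a_w)$ be a family of integers such that each annulus contains only finitely many $x$ with $a_x\neq0$. We define
\[
I_s(a)=a_{\eta_s}+\sum_x[K(x):K]\max(0,s-s(x))\,a_x .
\]
The Nevanlinna height of a tuple $h=(h_1,\dots,h_m)$ of elements of $M$ is
\[
T_h(s)=I_s\bigl((\max(0,-v_w(h_1),\dots,-v_w(h_m)))_w\bigr).
\]
The next lemma is standard (cf.~\cite{cr04}).

\begin{lem}\label{nevanlinna}\leavevmode
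\begin{enumerate}
\item For $h\in M^\times$, we have $I_s((v_w(h))_w)=O(s)$.
\item For a tuple $h$, we have $T_h(s)=O(s)$ if and only if every $h_i$ lies in $M_\Delta$.
\item The field $M_\Delta$ is algebraically closed in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to show that the function is affine for $0\leq s\leq n$, for every $n$. The group $L_n^\times$ is generated by $R_n^\times$ and the minimal polynomials of closed points of the annulus. For a unit $u$, both $v_{\eta_s}(u)$ and $v_{\eta_s}(u^{-1})$ are concave in $s$, so they are affine. The minimal polynomial of $x$ has Gauss valuation $[K(x):K]\min(s,s(x))$, so it gives the function $[K(x):K]s$.

(2) An element of $M_\Delta^\times$ has finitely many poles and its Gauss valuations are $O(s)$. This gives one implication. Conversely, suppose that $T_h(s)\leq C(s+1)$. All terms of $T_h(s)$ are non-negative, so $h_i$ has at most $C$ poles. After multiplication by a polynomial, $h_i$ becomes a Laurent series $\sum a_jz^j$ with $v(a_j)+sj\geq-C'(s+1)$ for all $s$. Hence $a_j=0$ for $j<-C'$.

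(3) If $h$ is a root of a monic polynomial with coefficients $c=(c_i)$, then $T_h\leq T_c$. Now apply (2).
\end{proof}

\subsection{Adelic bundles}

The formalism below is a simple instance of that of \cite{cm20}. The passage to an ultrafilter is borrowed from the theory of globally valued fields (\cite{bdhs24}).

\begin{dfn}
An \emph{adelic bundle} is a finite-dimensional $M$-vector space $E$ with an $\cO_w$-lattice $E_w\subset E\otimes_MM_w$ for every place $w$, such that a given basis of $E$ is a basis of $E_x$ for all but finitely many $x$ in each annulus. A linear map of adelic bundles is \emph{integral} if it maps lattices into lattices. A connection $\nabla$ on $E$ is \emph{integral} if $\nabla_{\partial_1}$ and $\nabla_{\partial_2}$ preserve every $E_w$.
\end{dfn}

Subspaces, quotients, duals, determinants and Frobenius pullbacks carry the induced lattices. For a basis $e$ of $\det E$, let $v_w(e)$ be its valuation with respect to $\det E_w$, and put
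\[
\deg_sE=I_s((v_w(e))_w).
\]
By Lemma \ref{nevanlinna} (1), this is independent of $e$ up to $O(s)$. The following relations hold up to $O(s)$:
\begin{gather}
\deg_sE=\deg_sU+\deg_s(E/U)\ \text{ for }U\subset E,\qquad \deg_sE^{(p)}=p\deg_sE,\label{additive}\\
\deg_sE\leq\deg_sE'\ \text{ if there is an integral bijection }E\to E'.\label{monotone}
\end{gather}

\begin{dfn}
A \emph{normalization} is a function $T\colon\bZ_{\geq0}\to\mathbb{R}_{\geq0}$ together with an ultrafilter $\cU$ on $\bZ_{\geq0}$ along which $T(s)/(s+1)$ tends to $\infty$. Given a normalization, we put
\[
\deg E=\lim_{\cU}\frac{\deg_sE}{T(s)}\in[-\infty,\infty].
\]
We say that $E$ is \emph{bounded} if, for each $m\geq0$, the degrees of the subspaces of $E^{(p^m)}$ are bounded above by a real number.
\end{dfn}

By \eqref{additive} and \eqref{monotone}, boundedness passes to Frobenius pullbacks, to extensions, and to the source of an integral injection. The argument for (3) below is that of Mehta-Ramanathan (\cite{mr83}).

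\begin{lem}\label{positive part}
Fix a normalization. A bounded adelic bundle $E$ has a unique subspace $E^+$ such that every non-zero quotient of $E^+$ has degree $>0$ and every subspace of $E/E^+$ has degree $\leq0$. It has the following properties.
\begin{enumerate}
\item An integral map $E\to E'$ of bounded adelic bundles sends $E^+$ into $E'^+$.
\item The subspace $E^+$ is stable under every integral connection on $E$.
\item We have $(E^{(p)})^+=(E^+)^{(p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For subspaces $U$ and $U'$, the bijection $U/(U\cap U')\to(U+U')/U'$ is integral. Hence
\[
\deg U+\deg U'\leq\deg(U\cap U')+\deg(U+U').
\]
Let $\delta\in[0,\infty)$ be the supremum of the degrees of all subspaces. Let $r$ be minimal such that $\delta$ is also the supremum over $r$-dimensional subspaces. Choose $\epsilon>0$ such that subspaces of dimension $<r$ have degree $\leq\delta-2\epsilon$. By the inequality above, only one $r$-dimensional subspace $E^+$ has degree $>\delta-\epsilon$, and so $\deg E^+=\delta$. Proper subspaces of $E^+$ have degree $<\delta$, and subspaces containing $E^+$ have degree $\leq\delta$. This proves the existence.

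If $E^+\subset E$ and $E'^+\subset E'$ both have the stated properties, then every integral map $E^+\to E'/E'^+$ vanishes, by \eqref{monotone} applied to the map from its coimage to its image. This gives the uniqueness and (1). It also gives (2), because the map $E^+\to E/E^+$ induced by $\nabla_{\partial_i}$ is $M$-linear and integral.

The canonical connection on $E^{(p)}$, given by $1\otimes\partial_i$, is integral. By (2), it preserves $(E^{(p)})^+$. Therefore, with respect to a basis coming from $E$, the entries of the reduced echelon basis of $(E^{(p)})^+$ are killed by $\partial_1$ and $\partial_2$. Thus $(E^{(p)})^+=U^{(p)}$ for a subspace $U\subset E$. By \eqref{additive}, $U$ has the properties which characterize $E^+$.
\end{proof}

\section{Formal parts of \texorpdfstring{$p$}{p}-divisible groups}\label{sec 3}

\begin{dfn}
An abelian variety $A$ over $M$ is \emph{admissible} if $A[N]$ is constant and $A_{L_n}$ extends to an abelian scheme over $R_n$ for every $n$. A $p$-divisible group $P$ over $M$ has \emph{good reduction} if $P_{L_n}$ extends to a $p$-divisible group over $R_n$ for every $n$, and $P_{M_{\eta_s}}$ extends to a $p$-divisible group over $\cO_{\eta_s}$ for every $s$.
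\end{dfn}

Admissibility is stable under products, duals and isogenies of $p$-power degree. By de Jong's theorem (\cite[Corollary 1.2]{dj98}), passage to the generic fiber is fully faithful on $p$-divisible groups over a discrete valuation ring of characteristic $p$. Hence the models $P_w$ over $\cO_w$ are unique and functorial, and good reduction passes to direct factors.

Let $A$ be admissible. By Zarhin's trick (\cite[IX.1.1]{mb85}), $B=(A\times A^\vee)^4$ has a principal polarization. Choosing a symplectic basis of $B[N]$, we get a point
\begin{equation}\label{zarhin point}
y\in\cA(M),
\end{equation}
where $\cA$ now denotes the moduli scheme over $k$ of principally polarized abelian varieties of dimension $\dim B$ with symplectic level $N$ structure. This point extends to $\Spec R_n$ for every $n$. We use the following results of Faltings-Chai (\cite[IV.6.7, V.2.5, V.5.8]{fc90}).
\begin{itemize}
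\item The scheme $\cA$ is open in a projective $k$-scheme $\overline{\cA}$, over which the universal abelian scheme extends to a semi-abelian scheme $G$.
\item There is a morphism $\varphi\colon\overline{\cA}\to\cA^*$ to a projective $k$-scheme which maps $\cA=\varphi^{-1}\varphi(\cA)$ isomorphically onto an open subscheme. For some $a\geq1$, we have $(\det\omega_G)^{\otimes a}=\varphi^*\cO(1)$ with $\cO(1)$ very ample.
\end{itemize}
In particular, $B$ and its direct factor $A$ have semi-abelian reduction at every place.

\begin{lem}\label{constant height}
Let $G'$ be a semi-abelian scheme over a noetherian $\mathbb{F}_p$-scheme. Suppose that the formal groups of all fibers have the same height $h$. Then $G'[p^m]$ has an open and closed subscheme which is supported on the zero section and is finite locally free of rank $p^{mh}$.
\end{lem}

\begin{proof}
The scheme $G'[p^m]$ is quasi-finite, flat and separated. Over the henselization of the base at a point, its connected component containing the zero section is therefore finite free of rank $p^{mh}$. Every fiber of this component contains the identity component of the fiber of $G'[p^m]$. The two have the same order, so they are equal. Hence the image of the zero section is stable under generization. Being closed, it is open, and it defines the required subscheme.
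\end{proof}

\begin{lem}\label{kummer monodromy}
Let $\kappa$ be a function field in one variable over an algebraically closed field $k_0$ of characteristic $p$, and let $u\in\kappa^\times$. Let $J$ be an abelian variety over $\kappa$ whose $\ell$-power torsion is rational over $\kappa(u^{1/\ell^\infty})$. Then, over a finite extension of $\kappa$, $J$ is isogenous to an abelian variety defined over $k_0$.
\end{lem}

\begin{proof}
If $u\in k_0$, the Galois action on $T_\ell J$ is trivial. Otherwise, the inertia group at a zero of $u$ has open image in the Galois group of $\kappa(u^{1/\ell^\infty})/\kappa$. In both cases, Grothendieck's monodromy theorem allows us to enlarge $\kappa$ so that the whole Galois group acts unipotently. Every simple factor of $J$ then has infinitely many rational torsion points. By the Lang-N\'eron theorem (see \cite{con06}), an abelian variety with trivial $\kappa/k_0$-trace has a finitely generated group of rational points. Thus each simple factor has a non-zero trace, and so it is isogenous to its trace.
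\end{proof}

The first step of the next proof deduces the constancy of the reduction type from the $\ell$-adic monodromy of an annulus. This follows an idea of \cite[Sections 3 and 4]{osz23}.

\begin{prop}\label{formal part}
Let $A$ be an admissible abelian variety, with semi-abelian models $G_w$ over $\cO_w$. There is a unique $p$-divisible subgroup $P_A\subset A[p^\infty]$ with good reduction which satisfies the following conditions for all $m$.
\begin{enumerate}
\item For every place $w$, $P_{A,w}[p^m]$ is an open and closed subgroup scheme of $G_w[p^m]$.
\item For $w=\eta_s$, it is the identity component of $G_w[p^m]$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (2) at $\eta_0$ determines $P_A$. Since homomorphisms extend to semi-abelian models, it also shows that $P_A$ is functorial in $A$. It is therefore enough to treat $B=(A\times A^\vee)^4$.

Fix $n$, and let $Y$ be the schematic closure in $\overline{\cA}\times_k\Spec R_n^+$ of the graph of $y\colon\Spec R_n\to\cA$. We write $G$ also for its pullback to $Y$. The morphism $Y\to\Spec R_n^+$ is projective and birational, and $R_n^+$ is normal. Hence the closed subscheme $Y_0=\{t=0\}$ is a connected curve over $k$.

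First, we show that the height of the formal group of $G$ is constant on $Y_0$. It suffices to consider an irreducible component $C$. A discrete valuation of $L_n$ centered at the generic point of $C$ defines a point of the Berkovich annulus. Choose a point above it in the annulus over the completed algebraic closure of $K$. Let $\Omega$ be the completed residue field of this point, and let $\kappa$ be the residue field of $\Omega$. Since $\kappa\supset k(C)$, the point is of type $2$. Thus $\kappa$ is finite over $k(C)$, and $z=c\zeta$ for some $c\in\overline K$ and a unit $\zeta$ of the valuation ring of $\Omega$.

Since $B[\ell]$ is constant, each $B[\ell^j]$ is trivialized by a finite \'etale Galois cover of the annulus whose group is an $\ell$-group. Over an algebraically closed field, a connected Galois cover of an annulus of degree prime to the residue characteristic is obtained by extracting a root of $z$ (\cite[Theorem 6.3.5]{ber93}). Therefore $B[\ell^\infty]$ is rational over $\Omega(\zeta^{1/\ell^\infty})$. This extension is unramified, with residue field $\kappa(\bar\zeta^{1/\ell^\infty})$. The $\ell$-power torsion points of $G_\kappa$ lift uniquely to the strict henselization, so they are rational over $\kappa(\bar\zeta^{1/\ell^\infty})$. By Lemma \ref{kummer monodromy}, after enlarging $\kappa$, the abelian quotient $J$ of $G_\kappa$ is isogenous to an abelian variety $J_0$ defined over $k$.

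Let $O\subset\kappa$ be a discrete valuation ring dominating a closed point of $C$. The closure of the maximal torus of $G_\kappa$ in $G_O$ is a subtorus (\cite[I.2.9]{fc90}). The quotient is a semi-abelian model of $J$. As $J$ has good reduction, the quotient is an abelian scheme isogenous to $J_{0,O}$. Thus the toric rank and the isogeny class of the abelian part are constant along $C$, and so is the height. Call it $h$.

We apply Lemma \ref{constant height} to the reductions of $Y$ modulo all powers of $t$. This gives a closed formal subscheme of the $t$-adic completion of $G[p^m]$, finite over the completion of $Y$. By Grothendieck's existence theorem (\cite[5.1.8]{ega3}), it is the completion of a closed subscheme $H_m\subset G[p^m]$ which is proper over $R_n^+$.

Every non-empty closed subset of a proper $R_n^+$-scheme meets $t=0$. The immersion $H_m\to G[p^m]$ is open at the points with $t=0$, so it is open. Consequently $H_m$ is finite locally free of rank $p^{mh}$ over $Y$. For the same reason, the preimage of $G[p^m]\setminus H_m$ under the difference map of $H_m\times_YH_m$ is empty, and $H_{m+1}\cap G[p^m]=H_m$. Hence $(H_m)_m$ is a $p$-divisible group over $Y$.

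Its restriction to $\Spec R_n$ satisfies (1) at the closed points of the annulus. For $s\leq n$, the morphism $\Spec\cO_{\eta_s}\to\Spec R_n^+$ lifts to $Y$ and sends the closed point into $Y_0$. So (1) and (2) hold at $\eta_s$. Finally, as $n$ varies, the subgroups $H_{m,L_n}\subset B[p^m]_{L_n}$ all become equal over $M_{\eta_0}$. The reduced echelon basis of their ideal has entries in every $L_n$, and so they descend to $M$.
\end{proof}

We call $P_A$ the \emph{formal part} of $A$. By (1), the quotient $A[p^\infty]/P_A$ is \'etale, and $\Lie(P_{A,w})=\Lie(G_w)$. These lattices make $\Lie(A)$ and $\omega_A$ adelic bundles. By functoriality, $P_{A/\Gamma}=P_A/\Gamma$ for every finite subgroup scheme $\Gamma\subset P_A$.

\begin{lem}\label{no etale}
The formal part $P_A$ has no non-zero \'etale $p$-divisible subgroup over $M$.
\end{lem}

\begin{proof}
We use Tate's argument in the proof of \cite[Proposition 12]{tat67}. Let $D\neq0$ be such a subgroup, and let $\Gamma_m$ be the closure of $D[p^m]$ in $P_{A,\eta_0}$. It is a connected finite flat group scheme over $\cO_{\eta_0}$. Multiplication by $p$ induces maps $\Gamma_{m+2}/\Gamma_{m+1}\to\Gamma_{m+1}/\Gamma_m$ which are generically isomorphisms. The coordinate rings form an increasing chain of orders in one \'etale $M_{\eta_0}$-algebra. Hence these maps are isomorphisms for all $m\geq m_0$, for some $m_0$.

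It follows that $(\Gamma_{m_0+j}/\Gamma_{m_0})_j$ is a non-zero $p$-divisible group over $\cO_{\eta_0}$. Its special fiber is connected, so it has positive dimension. This is impossible, because its generic fiber is \'etale.
\end{proof}

\section{Some positivity properties of Hodge bundles}\label{sec 4}

\subsection{The case of \texorpdfstring{$p$}{p}-divisible groups}

Let $P$ be a $p$-divisible group over $M$ with good reduction, and let $\bD$ be the contravariant crystalline Dieudonn\'e functor. We put $H(P)=\bD(P^\vee)(M)$. It is an adelic bundle with the lattices $\bD(P_w^\vee)(\cO_w)$. The maps
\[
F\colon H(P)^{(p)}\to H(P),\qquad V\colon H(P)\to H(P)^{(p)}
\]
are integral. The connection $\nabla$ on $H(P)$ is also integral, since $\partial_1$ and $\partial_2$ are derivations of each $\cO_w$. By \cite[3.3.5, 4.3.10]{bbm82}, there are sequences
\begin{gather}
0\to\omega_{P^\vee}\to H(P)\to\Lie(P)\to0,\label{hodge}\\
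0\to\Lie(P)^{(p)}\xrightarrow{F}H(P)\xrightarrow{V}\omega_{P^\vee}^{(p)}\to0,\label{conjugate}
\end{gather}
which are exact on all lattices.

\begin{lem}\label{degree of dual}
We have $\deg_s\omega_{P^\vee}=\deg_s\omega_P+O(s)$. If $P$ is local-local of height $2$, then $\deg_s\omega_P=O(s)$.
\end{lem}

\begin{proof}
The two sequences give $\deg_sH(P)=p\deg_sH(P)+O(s)$. Hence $\deg_sH(P)=O(s)$, and the first assertion follows from \eqref{hodge}. If $P$ is local-local of height $2$, it is geometrically the $p$-divisible group of a supersingular elliptic curve. The first terms of \eqref{hodge} and \eqref{conjugate} are then the same line in $H(P)$. Therefore $\deg_s\omega_P=-p\deg_s\omega_P+O(s)$.
\end{proof}

Over a projective curve, R\"ossler and Yuan constructed isogenies from the Harder-Narasimhan filtration of the Lie algebra (\cite{ros20}, \cite{yua21}). Modifications of a crystal along a destabilizing subsheaf appear in \cite{es18} and are used in \cite{bpz26}. The following proposition is an analogue of these constructions over $M$.

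\begin{prop}\label{unipotent subgroup}
Fix a normalization. Suppose that $H(P)$ is bounded and $\deg\omega_P>0$. Then $P$ contains a non-zero finite unipotent subgroup scheme over $M$.
\end{prop}

\begin{proof}
Put $H=H(P)$. By Lemma \ref{degree of dual}, the subspace $\omega_{P^\vee}$ has positive degree, so $H^+\neq0$. By Lemma \ref{positive part}, $H^+$ is stable under $\nabla$, $F$ and $V$.

We claim that $F$ is nilpotent on $H^+$. For large $m$, the image $U$ of $F^m\colon(H^+)^{(p^m)}\to H^+$ is independent of $m$, and $F\colon U^{(p)}\to U$ is an integral bijection. Hence $p\deg U\leq\deg U$. Suppose that $U\neq0$. Then $U$ receives an integral bijection from a non-zero quotient of $(H^+)^{(p^m)}=(H^{(p^m)})^+$, so $\deg U>0$. Since $H$ is bounded, $\deg U<\infty$. This is a contradiction, which proves the claim.

Over a field with a finite $p$-basis, $\bD$ is an anti-equivalence from $p$-divisible groups to Dieudonn\'e crystals (\cite[Main Theorem 1]{dj95}). The latter are finite free modules over a Cohen ring, with an integrable and topologically quasi-nilpotent connection and with horizontal maps $F$ and $V$ whose composites are $p$ (\cite[Section 2]{dj95}). Let $D$ be the module attached to $P^\vee$, so that $D/pD=H$. The preimage $D'\subset D$ of $H^+$ is stable under $\nabla$, $F$ and $V$. Hence it corresponds to a $p$-divisible group $P'^\vee$ over $M$, and the map $p\colon D\to D'$ corresponds to an isogeny $P'^\vee\to P^\vee$.

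Over an algebraic closure of $M$, the Dieudonn\'e module of the kernel of this isogeny is the base change of $D'/pD=H^+$. By the claim, the kernel is non-zero and connected. The kernel of the dual isogeny $P\to P'$ is therefore non-zero and unipotent.
\end{proof}

\subsection{The case of abelian varieties}

\begin{lem}\label{dual abelian}
Let $A$ be an admissible abelian variety. There is an integral injection $\omega_{P_A^\vee}\to\omega_{A^\vee}$, and $\deg_s\omega_{A^\vee}=\deg_s\omega_A+O(s)$.
\end{lem}

\begin{proof}
The kernel $\mu$ of the surjection $A^\vee[p^\infty]\to P_A^\vee$ is dual to $A[p^\infty]/P_A$, so it is of multiplicative type. We have an exact sequence of $M$-vector spaces
\[
0\to\omega_{P_A^\vee}\to\omega_{A^\vee}\to\omega_\mu\to0.
\]
The first map is induced by the homomorphism $P_{A^\vee}\to P_A^\vee$, so it is integral by de Jong's theorem. Give $\omega_\mu$ the quotient lattices. The Verschiebung induces an integral map $\omega_{A^\vee}\to\omega_{A^\vee}^{(p)}$, and hence an integral bijection $\omega_\mu\to\omega_\mu^{(p)}$. Thus $\deg_s\omega_\mu\geq0$ up to $O(s)$. Together with Lemma \ref{degree of dual}, this shows that $\deg_s\omega_{A^\vee}\geq\deg_s\omega_A$ up to $O(s)$. Exchanging $A$ and $A^\vee$ gives the opposite inequality.
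\end{proof}

\begin{dfn}
Let $\overline M$ be an algebraic closure of $M$, and let $\overline{M_\Delta}$ be the algebraic closure of $M_\Delta$ in it. An abelian variety $A$ over $M$ is \emph{meromorphic at $0$} if $A_{\overline M}$ descends to $\overline{M_\Delta}$.
\end{dfn}

Homomorphisms of abelian varieties are unchanged by an extension of algebraically closed fields. Hence this property passes to direct factors.

\begin{prop}\label{positive degree}
Let $A$ be an admissible abelian variety which is not meromorphic at $0$. Then there is a normalization for which $H(P_A)$ is bounded and $\deg\omega_A>0$.
\end{prop}

\begin{proof}
Let $y$ be the point \eqref{zarhin point} attached to $B=(A\times A^\vee)^4$. It extends to a morphism $\Spec\cO_w\to\overline{\cA}$ for every $w$. So a vector bundle $\cE$ on $\overline{\cA}$ gives an adelic bundle $y^*\cE$.

Let $\sigma_0,\dots,\sigma_m$ be a basis of the sections of $\cO(1)$ on $\cA^*$ with $\sigma_0(y)\neq0$. Put $h_i=\sigma_i(y)/\sigma_0(y)$ and $T=T_h$. Computing the degree with the basis $\sigma_0(y)$, we obtain
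\[
a\deg_s\omega_B=\deg_s(y^*\varphi^*\cO(1))+O(s)=T(s)+O(s).
\]
If $T(s)=O(s)$, then $y\in\cA(M_\Delta)$ by Lemma \ref{nevanlinna} (2), and $A$ is meromorphic at $0$. Hence $T(s)/(s+1)$ is unbounded, and we can complete $T$ to a normalization. Then $\deg\omega_B=1/a$, and Lemma \ref{dual abelian} gives $\deg\omega_A=1/(8a)>0$.

Let $\cE$ be a vector bundle on $\overline{\cA}$. For large $b$, the sheaf $\varphi_*(\cE^\vee)\otimes\cO(b)$ is globally generated. This gives a map $\cE\to\varphi^*\cO(b)^{\oplus r}$ which is injective on the fibers over $\cA$. By choosing coordinates, we see that a $j$-dimensional subspace of $y^*\cE$ has an integral bijection to $y^*\varphi^*\cO(b)^{\oplus j}$. Its degree is thus at most $bj$. The same applies to the Frobenius pullbacks of $\cE$, so $y^*\cE$ is bounded.

Now $\Lie(A)$ and $\omega_{A^\vee}$ are direct summands of $y^*\Lie(G)$ and $y^*\omega_G$, so they are bounded. By Lemma \ref{dual abelian} and \eqref{hodge}, $H(P_A)$ is bounded.
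\end{proof}

\section{Borel's extension theorem in characteristic \texorpdfstring{$p$}{p}}\label{sec 5}

\subsection{Extension up to isogeny}\label{subsec isogeny}

\begin{lem}\label{divisible part}
Let $Q$ be a $p$-divisible group over a field of characteristic $p$ which has no non-zero unipotent $p$-divisible subgroup. Then $Q$ has a largest finite unipotent subgroup scheme.
\end{lem}

\begin{proof}
Let $U_m$ be the largest unipotent subgroup scheme of $Q[p^m]$. Then $U_{m'}[p^m]=U_m$ for $m'\geq m$. The subgroups $p^jU_{m+j}\subset U_m$ decrease with $j$; let $D_m$ be their eventual value. Taking $j$ large, we see that $pD_{m+1}=D_m$ and $D_{m+1}[p^m]=D_m$. Hence $(D_m)_m$ is a unipotent $p$-divisible subgroup, and so $D_1=0$. This means that $U_{j+1}=U_j$ for some $j$. Then $U_m[p^{j+1}]=U_m[p^j]$ for all $m>j$, which forces $U_m=U_j$.
\end{proof}

The next theorem makes no assumption on the $p$-rank.

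\begin{thm}\label{up to isogeny}
Let $A$ be an admissible abelian variety. Suppose that $P_A=E\times Q$, where $E$ is either zero or local-local of height $2$, and $Q$ has no non-zero local-local $p$-divisible subgroup over $M$. Then there is a finite subgroup scheme $\Gamma\subset Q$ such that $A/\Gamma$ is meromorphic at $0$.
\end{thm}

\begin{proof}
Let $D\subset Q$ be a unipotent $p$-divisible subgroup. Its identity component is local-local, hence zero. So $D$ is \'etale, and $D=0$ by Lemma \ref{no etale}. By Lemma \ref{divisible part}, $Q$ has a largest finite unipotent subgroup scheme $\Gamma$. Then $Q'=Q/\Gamma$ has no non-zero finite unipotent subgroup scheme. The abelian variety $A'=A/\Gamma$ is admissible, and $P_{A'}=E\times Q'$.

Suppose that $A'$ is not meromorphic at $0$, and choose a normalization by applying Proposition \ref{positive degree} to $A'$. The decomposition of $P_{A'}$ extends to every $\cO_w$. Hence $H(Q')$ is bounded, and Lemma \ref{degree of dual} gives
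\[
\deg\omega_{Q'}=\deg\omega_{A'}-\deg\omega_E=\deg\omega_{A'}>0.
\]
By Proposition \ref{unipotent subgroup}, $Q'$ has a non-zero finite unipotent subgroup scheme. This is a contradiction.
\end{proof}

\begin{lem}\label{descent}
Let $L\subset L'$ be algebraically closed fields of characteristic $p$. Let $A$ be an abelian variety over $L'$ of dimension $g$ and $p$-rank at least $g-1$. If $A$ is isogenous to an abelian variety $A_0$ defined over $L$, then $A$ descends to $L$, together with any polarization and any level $N$ structure.
\end{lem}

\begin{proof}
Write $A=A_{0,L'}/\Gamma$. The group $\Gamma$ is the product of an \'etale group, a connected group of multiplicative type, and a local-local group. The first factor is determined by its points, and the second by its character group, so both descend to $L$. The local-local part of $A_0[p^\infty]$ is a formal group of dimension at most $1$. Its finite subgroup schemes are the kernels of the powers of the Frobenius, so the third factor descends as well. Polarizations and $N$-torsion points are unchanged by the extension $L'/L$.
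\end{proof}

\begin{cor}\label{meromorphic}
An admissible abelian variety $A$ of dimension $g$ and $p$-rank at least $g-1$ is meromorphic at $0$.
\end{cor}

\begin{proof}
By Lemma \ref{descent}, it suffices to verify the hypothesis of Theorem \ref{up to isogeny}. If $P_A$ has no non-zero local-local $p$-divisible subgroup over $M$, we take $E=0$.

Otherwise, let $E$ be such a subgroup. Its height is at least $2$, and the local-local part of $A_{\overline M}[p^\infty]$ has height at most $2$. So $E_{\overline M}$ is this local-local part. For any polarization, the composite
\[
E\to A[p^\infty]\to A^\vee[p^\infty]\to E^\vee
\]
is therefore an isogeny. Inverting it, we obtain an idempotent $e\in\mathrm{End}(A[p^\infty])[1/p]$. Over $\overline M$, this is the projection onto the local-local factor, so $e\in\mathrm{End}(A[p^\infty])$. Thus $P_A=E\times Q$ with $Q=P_A\cap\mathrm{Ker}(e)$, and $Q_{\overline M}$ has no local-local part.
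\end{proof}

\subsection{Extension and algebraicity}

From now on, the residue field $k$ is arbitrary. Let $X$ be a quasi-projective $K$-scheme with a quasi-finite morphism to $\cA_{g,d,N}$. Let $X^\circ\subset X$ be the open subscheme where the $p$-rank is at least $g-1$, and let $\overline X$ be a projective $K$-scheme containing $X$ as an open subscheme.

\begin{thm}\label{extension}
Let $f\colon\Delta^\times\to X^{\an}$ be a rigid analytic map whose image meets $X^\circ$. Then $f$ extends to an analytic map $\Delta\to\overline X^{\an}$.
\end{thm}

\begin{proof}
A map from an affinoid to a projective space is given by a projective module of rank one with generators. Hence $f$ comes from compatible morphisms $\Spec R_n\to X$, and these define a point $y\in X^\circ(M)$. It suffices to show that the affine coordinates of $y$ lie in $M_\Delta$. Indeed, $y$ then extends to a morphism $\Spec K\langle z\rangle\to\overline X$, since $K\langle z\rangle$ is a Dedekind domain. This morphism agrees with $f$ on each $\Spec R_n$, because it does so generically.

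An element of $M$ lies in $M_\Delta$ exactly when it has finitely many poles and, once these are cleared by a polynomial, its Laurent series has finitely many terms of negative degree. This can be checked after extending $K$ to $\bar k((t))$. So we may assume that $k$ is algebraically closed.

The abelian variety attached to $y$ is admissible, and its $p$-rank is at least $g-1$. By Corollary \ref{meromorphic} and Lemma \ref{descent}, the image of $y$ in $\cA_{g,d,N}$ is defined over $\overline{M_\Delta}$. Since $X\to\cA_{g,d,N}$ is quasi-finite, the coordinates of $y$ are algebraic over $M_\Delta$. They lie in $M_\Delta$ by Lemma \ref{nevanlinna} (3).
\end{proof}

\begin{thm}\label{algebraicity}
Let $S$ be an integral scheme of finite type over $K$, and let $f\colon S^{\an}\to X^{\an}$ be a rigid analytic map whose image meets $X^\circ$. Then $f$ is the analytification of a morphism $S\to X$.
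\end{thm}

\begin{proof}
We use the following facts from \cite[Section 2]{con99}. The analytification of an integral scheme is reduced and irreducible. A proper closed analytic subset of an irreducible rigid space is nowhere dense and has smaller dimension.

Suppose first that $S$ is the complement of finitely many rational points in a smooth projective curve. Each of these points has a neighborhood isomorphic to $\Delta$. By Theorem \ref{extension}, $f$ extends to a map from the projective curve to $\overline X^{\an}$, and it is algebraic by GAGA.

In general, we may assume that $S$ is affine of dimension $n\geq1$. Choose a finite surjection $\rho\colon S\to\bA^n$, and an affine open subscheme $U\subset X^\circ$ meeting the image of $f$. The set $\rho(f^{-1}(X\setminus U))$ is a closed analytic subset of dimension $<n$. Hence there is a $K$-point outside this set over which $\rho$ is flat; we take it as the origin. For a small closed polydisc $W$ around the origin, $\rho^{-1}(W)$ is finite free over $W$ and is mapped into $U^{\an}$. Let $h\in\cO(U)$, and let $c\in\cO(W)$ be a coefficient of the characteristic polynomial of $f^*h$.

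We claim that $c$ is a rational function. Let $\Lambda\subset\bA^n$ be a line through the origin, defined over $K$. Let $C_i$ be the normalizations of the one-dimensional reduced irreducible components of $\rho^{-1}(\Lambda)_{\overline K}$. After a finite extension of $K$, these are curves of the kind treated above. Each $C_i$ surjects onto $\Lambda$, so it has a point which $f$ maps into $U$. Thus $f^*h$ restricts to a rational function on $C_i$. On $\Lambda\cap W$, the characteristic polynomial of $f^*h$ is a product of powers of the characteristic polynomials of these rational functions over $\overline K(\Lambda)$. Hence $c$ is rational on $\Lambda$, and the claim follows from Lemma \ref{rationality}.

We apply the claim to generators $h$ of $\cO(U)$. It shows that, away from a hypersurface in $W$, the graph of $f|_{\rho^{-1}(W)}$ lies in a subscheme of $S\times U$ which is quasi-finite over $S$. Hence the Zariski closure $Z\subset S\times X$ of this graph, with its reduced structure, has dimension at most $n$. Since $S^{\an}$ is irreducible, $Z^{\an}$ contains the whole graph of $f$, and $Z$ is irreducible. The graph is a closed analytic subspace of dimension $n$ in the reduced irreducible space $Z^{\an}$, so it equals $Z^{\an}$. Therefore $Z^{\an}\to S^{\an}$ is an isomorphism, and so is $Z\to S$. Its inverse gives the required morphism.
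\end{proof}

\begin{cor}\label{brody}
A rigid analytic map $f\colon\bG_m^{\an}\to X^{\an}$ whose image meets $X^\circ$ is constant.
\end{cor}

\begin{proof}
By Theorem \ref{algebraicity}, $f$ gives an abelian scheme over $\bG_{m,\overline K}$ with constant $\ell$-torsion. Its $\ell$-adic monodromy group is a pro-$\ell$ group, so its $\ell$-power torsion is rational over $\overline K(z^{1/\ell^\infty})$. By Lemma \ref{kummer monodromy} and Lemma \ref{descent}, the map $\bG_m\to\cA_{g,d,N}$ is constant. By quasi-finiteness, so is $f$.
\end{proof}

\begin{rem}\label{sharp}
The condition on the $p$-rank is optimal. Let $x$ be a closed point of $\cA_{g,1,N}$ of $p$-rank at most $g-2$. By \cite[Theorem 6.4]{bpz26}, which generalizes \cite{mb81}, it is geometrically a fiber of a non-isotrivial principally polarized abelian scheme over $\bP^1$. Since $\bP^1$ is geometrically simply connected, after a finite extension of $K$ there is a non-constant morphism $\gamma\colon\bP^1\to\cA_{g,1,N}$ with $x\in\gamma(\bA^1)$.

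The function $h=\sum_{j\geq0}t^{j^2}z^{-j}$ is analytic on $\bG_m^{\an}$, takes every value on $\Delta^\times$, and does not lie in $M_\Delta$. If $\gamma\circ h$ extended over $z=0$, then $h$ would be algebraic over $M_\Delta$, contrary to Lemma \ref{nevanlinna} (3). So $\gamma\circ h$ passes through $x$ and violates the conclusions of Theorem \ref{extension}, Theorem \ref{algebraicity} and Corollary \ref{brody}. In particular, the images of the non-constant analytic maps $\bG_m^{\an}\to\cA_{g,1,N}^{\an}$ over finite extensions of $K$ cover exactly the locus of $p$-rank at most $g-2$.

These counterexamples become constant after an isogeny. We do not know whether every family over $\Delta^\times$ extends after an isogeny; Theorem \ref{up to isogeny} gives only a sufficient condition.
\end{rem}

\appendix

\section{A rationality criterion for power series}\label{appendix}

The following lemma is a form of the classical principle that a function which is rational along lines is rational. We include a proof valid in characteristic $p$.

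\begin{lem}\label{rationality}
Let $c\in K[[x_1,\dots,x_n]]$. Suppose that, for every $\xi\in K^n$, the series $c(\tau\xi)\in K[[\tau]]$ is the expansion of an element of $\overline K(\tau)$. Then $qc$ is a polynomial for some non-zero $q\in K[x_1,\dots,x_n]$.
\end{lem}

\begin{proof}
Write $c=\sum c_j$ with $c_j$ homogeneous of degree $j$, and put $\delta_m=\det(c_{i+j})_{0\leq i,j\leq m}$. By Kronecker's criterion, a power series in one variable over a field is rational if and only if its Hankel determinants vanish for all large $m$. Since $K$ is uncountable, we can choose $\xi$ whose coordinates are algebraically independent over the subfield generated by the coefficients of $c$. For large $m$, we have $\delta_m(\xi)=0$, and so $\delta_m=0$.

Applying the criterion over $K(x)$, we find polynomials $q,q'\in K[x,\tau]$ with $q\neq0$ and $q\cdot c(\tau x)=q'$. Give each $x_i$ weight $1$ and $\tau$ weight $-1$. Every term of $c(\tau x)$ has weight $0$, so we may take $q$ and $q'$ homogeneous of the same weight. The exponent of $\tau$ in each term is then determined by its degree in $x$. Hence $q(x,1)\neq0$ and $q(x,1)c(x)=q'(x,1)$.
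\end{proof}

\begin{thebibliography}{BDHS24}

\bibitem[BBM82]{bbm82} P. Berthelot, L. Breen, and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[BDHS24]{bdhs24} I. Ben Yaacov, P. Destic, E. Hrushovski, and M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem[Ber93]{ber93} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[Bor72]{bor72} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972), 543--560.

\bibitem[BOSY25]{bosy25} B. Bakker, A. Oswal, A. N. Shankar, and Z. Yao, \emph{$p$-adic hyperbolicity for Shimura varieties and period images}, arXiv:2509.25461.

\bibitem[BPZ26]{bpz26} J. Baudin, Zs. Patakfalvi, and Y. Zhang, \emph{Hyperbolicity of moduli spaces of $K$-trivial varieties in positive characteristic}, arXiv:2612.50888.

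\bibitem[Che02]{che02} W. Cherry, \emph{Non-Archimedean big Picard theorems}, arXiv:math/0207081.

\bibitem[CM20]{cm20} H. Chen and A. Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem[Con99]{con99} B. Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999), 473--541.

\bibitem[Con06]{con06} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang-N\'eron theorem}, Enseign. Math. 52 (2006), 37--108.

\bibitem[CR04]{cr04} W. Cherry and M. Ru, \emph{Rigid analytic Picard theorems}, Amer. J. Math. 126 (2004), 873--889.

\bibitem[dJ95]{dj95} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem[dJ98]{dj98} A. J. de Jong, \emph{Homomorphisms of Barsotti-Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998), 301--333.

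\bibitem[EGA III]{ega3} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[ES18]{es18} H. Esnault and A. Shiho, \emph{Convergent isocrystals on simply connected varieties}, Ann. Inst. Fourier 68 (2018), 2109--2148.

\bibitem[FC90]{fc90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem[JV21]{jv21} A. Javanpeykar and A. Vezzani, \emph{Non-archimedean hyperbolicity and applications}, J. Reine Angew. Math. 778 (2021), 1--29.

\bibitem[MB81]{mb81} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\bP^1$, II. Exemples}, Ast\'erisque 86 (1981), 125--140.

\bibitem[MB85]{mb85} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[MR83]{mr83} V. B. Mehta and A. Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, in: Algebraic geometry, open problems, Lecture Notes in Math. 997, Springer, 1983, 315--320.

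\bibitem[OSZ23]{osz23} A. Oswal, A. N. Shankar, and X. Zhu, with an appendix by A. Patel, \emph{$p$-adic hyperbolicity for moduli spaces of abelian motives}, arXiv:2310.06104.

\bibitem[R\"os20]{ros20} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II}, Algebra Number Theory 14 (2020), 1123--1173.

\bibitem[Tat67]{tat67} J. Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Yua21]{yua21} X. Yuan, \emph{Positivity of Hodge bundles of abelian varieties over some function fields}, Compos. Math. 157 (2021), 1964--2000.

\end{thebibliography}

\end{document}
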